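# Short elementary proofs for Tournament Fixing: degrees, subset parameters and acyclic neighbourhoods

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous work

An instance of Tournament Fixing (TFP) is a tournament $D$ on $n$ players, where $n$ is a power of two, together with a favourite $v^*$. An arc $u\to w$ means that $u$ beats $w$. The question is whether $v^*$ *can win*, that is, whether some seeding of a balanced knockout makes $v^*$ the champion.

Let $N^-$ and $N^+$ be the in- and out-neighbourhoods of $v^*$, and put $k=|N^-|$ and $\ell=|N^+|$. There are four *subset parameters*:

- The *sfas-v*, *sfas-in* and *sfas-out* numbers are the least numbers of arcs whose deletion leaves no cycle meeting $\{v^*\}$, $N^-$ and $N^+$, respectively.
- The *sfvs-v* number is the least number of players other than $v^*$ whose deletion leaves no cycle through $v^*$.

The main result of Liu, Peng, Wang and Xiao [1] is a complexity classification with an algorithmic half and a hardness half. We prove both halves, independently of each other.

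**Theorem A.** *TFP is fixed-parameter tractable in $k$ and in $\ell$. It can be solved deterministically in time $4^{t+o(t)}+n^{O(1)}$, where $t=k2^k-k$, and in time $2^{2^\ell}n^{O(1)}$.*

**Theorem B.** *TFP is NP-complete under each of the following restrictions:*

1. *both $D[N^-]$ and $D[N^+]$ are acyclic;*
2. *any prescribed one of the four subset parameters equals $1$.*

### Previous proofs

The simplest proofs I know are those of [1]. I have not been able to search the later literature.

For the in-degree, [1] normalises a winning seeding, extracts a witness forest on $k2^k$ players, and encodes it as a subgraph isomorphism instance. It then applies colour coding, an algorithm for patterns of bounded treewidth, and splitters for derandomisation. The running time is $(2e)^tn^{O(1)}$ randomised, or $(2e)^{t+o(t)}n^{O(1)}$ deterministic.

For acyclic neighbourhoods, [1] starts from the NP-hardness construction of Aziz et al. [2], with its spawning process and its choice, clause/garbage and filler gadgets. It imports the correctness of that construction and checks, gadget by gadget, that the players split into two acyclic sets. Further reductions, analysed by counting survivors round by round, then give both parts of Theorem B.

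### What is new

- **The in-degree algorithm is one deletion rule followed by brute force.** It uses no colour coding, subgraph isomorphism, derandomisation or other external theorem. Since $4<2e$, its running time also improves on [1].
- **Hardness follows directly from SAT by comparing two sums of depths.** This replaces the construction of [2], its correctness proof, and the case analysis of [1]. The two acyclic sets are simply the even and the odd levels of a tree.
- **One inequality between subtree sizes replaces the survivor counts.**

Several ideas are borrowed. The description of knockouts by binomial trees is from [3]. The exchange in Lemma 2 adapts the one used for "nice seedings" in [1]. The tournament in Lemma 6 is a common form of the padding constructions in [1]. The normal form for SAT is Tovey's [5]. No lemma of [1] or [2] is assumed.

The two-line out-degree argument is unchanged from [1]. I do not treat the supplementary results of [1] on combined restrictions and sufficient conditions.

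## 2. Brackets

A *binomial tree* of order $0$ is a single vertex. One of order $r+1$ consists of two disjoint binomial trees of order $r$ and an arc from the root of one, which is the new root, to the root of the other. Write $T_u$ for the subtree of $T$ at $u$, and $|T|$ for the number of vertices.

The following facts are immediate by induction.

- Binomial trees of equal size are isomorphic, and every $T_u$ is binomial.
- If $|T_u|=2^j>1$, the subtrees at the children of $u$ have sizes $1,2,\dots,2^{j-1}$. Removing the largest from $T_u$ leaves a binomial tree.
- In particular, every non-leaf has exactly one leaf child.

A *bracket* in a tournament is a subgraph that is a binomial tree. A bracket of order $r$ records an $r$-round knockout: the root is the champion, and every other player is eliminated by its parent. Thus $v^*$ can win exactly when there is a spanning bracket rooted at $v^*$.

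Two disjoint brackets of equal size can always be *merged* by letting their roots play. In particular, any $2^r$ players can be arranged into a bracket.

## 3. Proof of Theorem A

Let $H$ be a tournament of any size, let $B$ be a set of $k$ of its players, and put $m=2^k$. A *cover* of $B$ is a family of disjoint brackets that together contain $B$ and whose roots all lie outside $B$.

**Lemma 1.** *The favourite can win $D$ if and only if $B=N^-$ has a cover in $D-v^*$.*

*Proof.* Deleting $v^*$ from a winning bracket leaves a cover.

Conversely, take a cover and add every unused player, including $v^*$, as a one-player bracket. Merge brackets of equal size for as long as possible. No root is ever in $B$, so $v^*$ remains a root. At the end, the sizes are distinct powers of two whose sum $n$ is a power of two. Hence only one bracket remains. ∎

**Lemma 2.** *If $B$ has a cover in $H$, it has one with at most $m$ players.*

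*Proof.* Choose a cover with as many brackets as possible. We claim that every round of each of its brackets eliminates a member of $B$.

Suppose that round $i$ of some bracket does not. Stop that knockout just before round $i$, leaving a collection of smaller brackets of equal size.

- Half of them are rooted at the winners of round $i$. Merge these using the original matches of the rounds after $i$. The result has the original root.
- The other half are rooted at the losers of round $i$, none of whom is in $B$. Merge these arbitrarily into one bracket.

We have split one bracket into two with roots outside $B$. This contradicts the choice of the cover and proves the claim.

Now discard the one-player brackets, which contain no member of $B$. By the claim, the remaining orders $r_j\ge1$ satisfy $\sum_j r_j\le k$. Hence the number of players is
$$\sum_j 2^{r_j}\le\prod_j2^{r_j}\le 2^k. \qquad ∎$$

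**Lemma 3.** *If $H$ has more than $9m^2$ players, one can find in polynomial time a player $x\notin B$ such that $B$ has a cover in $H$ if and only if it has one in $H-x$.*

*Proof.* Call a player *weak* if it beats fewer than $2m$ players. If there are $h$ weak players, counting the arcs among them gives $\binom h2\le h(2m-1)$, so $h\le4m-1$.

Mark the members of $B$, the weak players, and all players beaten by a weak player. This marks at most $k+(4m-1)2m\le 8m^2$ players, so more than $m^2$ are unmarked. Since $B$ has $m$ subsets, some $m+1$ unmarked players beat exactly the same members of $B$. Let $x$ be any of these.

A cover in $H-x$ is also a cover in $H$. Conversely, suppose $H$ has a cover. By Lemma 2 it has a cover $F$ with at most $m$ players, and we may assume that $F$ uses $x$. One of our $m+1$ players, say $y$, is not in $F$. Put $y$ in the place of $x$.

Some arcs $u\to w$ incident with $y$ may now be *false*, meaning that in fact $w$ beats $u$. Every false arc has two properties:

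- $w\notin B$, because $y\notin B$ and $x,y$ have the same results against $B$.
- $u$ is not weak, because $u$ either is the unmarked player $y$ or beats the unmarked player $x$.

Repair the false arcs one at a time. Delete $u\to w$, so that the subtree at $w$ becomes a separate tree. In its place, attach to $u$ any bracket of the same size made of fresh players beaten by $u$. Here *fresh* means outside $V(F)\cup\{y\}$ and not used in an earlier repair. All trees remain binomial, no root lies in $B$, and no member of $B$ is lost. The result is therefore a cover in $H-x$.

It remains to check that there are enough fresh players. Let $s$ be the size of the subtree at $x$ in $F$. The arcs leaving $y$ need at most $s-1$ fresh players in total. If there is an arc entering $y$, it needs at most $s$ more, and in that case $2s\le m$. So all the repairs together need at most $m-1$ players. Each $u$ above beats at least $2m-(m+1)=m-1$ players outside $V(F)\cup\{y\}$, which suffices. ∎

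**The in-degree algorithm.** Start with $H=D-v^*$ and $B=N^-$. Delete players by Lemma 3 until at most $9m^2$ remain. Then try every list of at most $m$ distinct players and every way of cutting it into consecutive blocks. Accept if the blocks, read as seedings, give a cover.

Lemmas 1–3 show that this is correct. The deletions take time $n^{O(1)}$, and the search takes time
$$(9m^2)^m\,2^m\,m^{O(1)}=4^{k2^k}\,2^{O(2^k)}=4^{t+o(t)}.$$

**The out-degree algorithm.** A champion beats $\log_2 n$ players, so reject if $n>2^\ell$. Otherwise brute force already gives fixed-parameter tractability. The stated bound follows because TFP can be solved in time $2^nn^{O(1)}$ [4]. This proves Theorem A. ∎

## 4. Proof of Theorem B

The difficulty in a reduction to TFP is that every pair of players must be joined by an arc, and unwanted arcs might create unwanted brackets. The next lemma makes those arcs unusable.

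**Lemma 4.** *Let $T$ be a binomial tree with root $a$ and depth function $d$. Let $G$ be a digraph on $V(T)$ in which every arc increases $d$ by exactly $1$. List the vertices in order of nondecreasing depth. Complete $G$ to a tournament $D$ by letting the later vertex beat the earlier one in every pair not joined in $G$. Then:*

1. *the vertices of even depth induce an acyclic tournament, and so do those of odd depth;*
2. *every spanning bracket of $D$ rooted at $a$ is contained in $G$.*

*Proof.* No arc of $G$ joins two depths of the same parity. So within each parity class, all arcs go from later to earlier vertices. This proves (1).

Let $T'$ be a spanning bracket rooted at $a$, with depth function $d'$. No arc of $D$ increases $d$ by more than $1$, so $d'(u)\ge d(u)$ for every $u$. But $T'$ and $T$ are isomorphic, so
$$\sum_u d'(u)=\sum_u d(u).$$
Hence $d'=d$. Every arc of $T'$ therefore increases $d$, and only arcs of $G$ do that. ∎

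**Lemma 5.** *TFP is NP-hard, even when the players come partitioned into two sets that each induce an acyclic tournament.*

*Proof.* Start with a 3-SAT formula. Replace the occurrences of each variable by distinct new variables $z_1,\dots,z_s$, and add the clauses $z_1\Rightarrow z_2,\ \dots,\ z_s\Rightarrow z_1$. This preserves satisfiability. If the new formula has variables $x_1,\dots,x_q$, then it has at most $2q$ clauses, and each literal occurs in at most two of them.

*Construction.* Take the least $r\ge3$ with $2^{r-3}\ge(r+1)q$, so that $2^r=O(q\log q)$. Let $T$ be a binomial tree of order $r$ with root $a$. It has $r+1$ levels, and $2^{r-3}$ of its vertices have at least three children (the survivors of round three). So we can choose $q$ such vertices $p_1,\dots,p_q$ on one level.

Label by $x_i$ the child of $p_i$ whose subtree has four vertices, and by $\bar x_i$ the leaf child of $p_i$. The vertices $x_1,\dots,x_q$ together have a set $Y$ of $2q$ children and a set $Z$ of $q$ grandchildren. Identify the clauses with distinct vertices of $Y$, and call the other vertices of $Y$ *spare*. Let $G$ consist of:

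- the arcs of $T-(Y\cup Z)$;
- an arc from each literal to each clause containing it, and to each spare vertex;
- all arcs from $Y$ to $Z$.

Every arc of $G$ goes down one level. Complete $G$ to a tournament $D$ by Lemma 4, which also supplies the two acyclic sets. We show that $a$ can win $D$ if and only if the formula is satisfiable.

*Suppose the formula is satisfiable.* Assign each clause to one of its true literals. Each of the $q$ true literals receives at most two clauses. Distribute the spare vertices so that each true literal has exactly two children in $Y$. For each true literal, attach a different vertex of $Z$ below one of these two children.

Together with $T-(Y\cup Z)$, this gives a spanning tree in $G$. It is isomorphic to $T$, because below each $p_i$ one literal roots a four-vertex binomial tree and the other is a leaf. So $a$ can win.

*Suppose $a$ has a winning bracket $T'$.* By Lemma 4, $T'\subseteq G$. A non-root vertex outside $Y\cup Z$ has only one entering arc in $G$, so it has the same parent in $T'$ as in $T$. Thus $p_i$ has the same children as in $T$, and those other than $x_i,\bar x_i$ are still non-leaves.

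The unique leaf child of $p_i$ in $T'$ is therefore $x_i$ or $\bar x_i$. Make that literal false and the other true. The parent of any clause is a literal of that clause and is not a leaf, so it is true. Hence the formula is satisfied. ∎

One construction now gives all the restrictions in Theorem B. Take disjoint instances $(D_1,a)$ and $(D_2,b)$ with $n$ players each. Add a new player $v^*$ and an acyclic tournament $P$ on $2n-1$ new players. Arrange these in four blocks:
$$D_2,\qquad \{v^*\},\qquad P,\qquad D_1 .$$
Every player beats all players in later blocks, with the single exception that **$a$ beats $b$**. Call this $4n$-player tournament $J$.

**Lemma 6.** *The player $v^*$ can win $J$ if and only if $a$ can win $D_1$ and $b$ can win $D_2$. This remains true after reversing any set of arcs from $v^*$ to $D_1-a$.*

*Proof.* Given winning brackets for $a$ and $b$, merge them using $a\to b$. Let $v^*$ win any bracket on $V(P)\cup\{v^*\}$ and then beat $a$ in the final.

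Conversely, let $T$ be a winning bracket for $v^*$. It has no arc entering $v^*$, so it uses no reversed arc. Among the remaining arcs, $a\to b$ is the only one entering $D_2$ and the only one leaving $D_1$. Hence $b$ is a child of $a$, and $T_b$ contains every player of $D_2$. Since $a$ is not the root,
$$n\le |T_b|\le \tfrac12|T_a|\le\tfrac14|T|=n .$$
Equality holds throughout. So $T_b$ spans exactly $D_2$, and $T_a-T_b$ is an $n$-player bracket rooted at $a$. This last bracket does not use $a\to b$, so it stays inside $D_1$ and spans it. ∎

**Proof of Theorem B.** TFP is in NP, since a seeding is a certificate. For hardness, let one of the two instances in $J$ be the instance from Lemma 5. Let the other be acyclic, with its favourite beating everyone else in it. By Lemma 6, $v^*$ can win exactly when the formula is satisfiable.

*Acyclic neighbourhoods.* Let $D_1$ be the hard instance. Write $E$ and $O$ for its even and odd classes, so that $a\in E$. Reverse the arcs from $v^*$ to $O$. Then
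$$N^+=V(P)\cup E,\qquad N^-=V(D_2)\cup O .$$
All four sets on the right induce acyclic tournaments. Every player of $P$ beats all of $E$, and every player of $D_2$ beats all of $O$. So both neighbourhoods are acyclic.

*Subset parameters.* Reverse no arcs, so that $N^-=V(D_2)$ and $N^+=V(P)\cup V(D_1)$. The cycle $v^*\to a\to b\to v^*$ shows that all four parameters are at least $1$. After deleting the arc $a\to b$, or the vertex $a$, every cycle lies inside $D_1$ or inside $D_2$. Hence the sfas-v and sfvs-v numbers equal $1$. The sfas-in number equals $1$ when $D_2$ is the acyclic instance, and the sfas-out number equals $1$ when $D_1$ is. ∎

**Remark.** Lemma 5 also gives the out-degree lower bound of [1]. Under the Exponential Time Hypothesis (ETH), 3-SAT with $M$ clauses cannot be solved in time $2^{o(M)}$ [6]. Our instance has $n=O(M\log M)$ players, and its favourite beats exactly $\ell=\log_2n$ of them. For any constant $c>1$, we have $2^{\ell/c}=n^{1/c}=o(M)$. So ETH rules out running time $2^{2^{\ell/c}}n^{O(1)}$.
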